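\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of two theorems on $M\setminus L$]{Short proofs of the Matheus--Moreira theorems on the complement of the Lagrange spectrum in the Markov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ and $M$ be the Lagrange and Markov spectra. Matheus and Moreira proved that $(M\setminus L)\cap(3.7,3.71)$ has Hausdorff dimension greater than $0.53128$, and that $M\setminus L$ has Hausdorff dimension less than $0.986927$.

We give shorter proofs of both results. For the first, the long case analysis is replaced by one table and one M\"obius map. For the second, the auxiliary subshifts attached to the various portions of the spectrum are replaced by two palindromes, which serve for the whole spectrum at once.
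\end{abstract}
\maketitle

\section{Introduction}

The \emph{Lagrange spectrum} $L$ consists of the finite values of $\limsup_{q\to\infty}(q\|qx\|)^{-1}$, where $x$ is irrational and $\|\cdot\|$ is the distance to $\mathbb Z$. The \emph{Markov spectrum} $M$ consists of the finite values of $\sup_{v\in\mathbb Z^2\setminus\{0\}}|f(v)|^{-1}$, where $f$ is a real binary quadratic form of discriminant $1$.

One has $L\subset M$. The two sets agree below $3$ by Markov's theorem, and both contain a half-line by Hall's theorem. The first points of $M\setminus L$ were found by Freiman \cite{Fr68} in 1968, and further ones by Flahive \cite{F} in 1977. All the early examples lie below $\sqrt{12}$, and Cusick \cite{C} conjectured in 1975 that there are none above. The book \cite{CF} covers this period.

\subsection{Statement of the main results}

We write $HD$ for Hausdorff dimension. The following two theorems are due to Matheus and Moreira \cite{MM}. The first one disproves Cusick's conjecture.

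\begin{theorem}\label{t.lower}
$HD((M\setminus L)\cap(3.7,3.71))>0.53128$.
\end{theorem}

The second one implies that $L$ and $M$ have the same interior.

\begin{theorem}\label{t.upper}
$HD(M\setminus L)<0.986927$.
\end{theorem}

Our purpose is to simplify their proofs. We use no lemma from \cite{MM}. The results we quote are listed in Section \ref{s.prelim}, and the original proofs rely on them too.

\begin{remark}
Better global constants are now known. By combining the method of \cite{MM} with substantial computer calculations, the upper bound was lowered to $0.8823$ in \cite{PV} and to $0.796445$ in \cite{MMPV}. A portion of $M\setminus L$ near $3.94$ has dimension greater than $0.594$: see \cite{JMM} and \cite{EJM}. We do not recover these refinements.
\end{remark}

\subsection{Continued fractions and the two spectra}

For a sequence $a=(a_n)_{n\in\mathbb Z}$ of positive integers, put
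$$\lambda_i(a)=[a_i;a_{i+1},\dots]+[0;a_{i-1},a_{i-2},\dots],\qquad m(a)=\sup_{i\in\mathbb Z}\lambda_i(a).$$
By Perron's description, $M$ is the set of finite values of $m(a)$, and $L$ is the set of finite values of $\limsup_{i\to\infty}\lambda_i(a)$. An asterisk marks the position $0$, a bar denotes periodic repetition, and $w^T$ is the word $w$ read backwards.

\subsection{Ideas behind the proof of Theorem \ref{t.lower}}

We keep from \cite{MM} the periodic sequence $p=\overline{33^*22212}$, essentially the same Cantor set, and the general plan, which goes back to Freiman and Flahive (see also \cite{ELMMV}). One shows that a sequence whose Markov value is slightly above $m(p)$ contains a piece of $p$ (\emph{local uniqueness}), and that this piece must repeat forever to the left (\emph{replication}). In \cite{MM}, these two steps take a chain of thirty-nine numbered estimates.

We measure instead how far each of the two continued fractions in $\lambda_i(a)$ is from its value for $p$. These two deviations can be tabulated independently of each other. For local uniqueness they must nearly cancel, and the table shows only one unwanted pair for which they might.

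Replication needs no new cases. A shift by one period acts on the deviations by a single M\"obius map, which is decreasing because the period is odd. (The relevance of odd periods is already pointed out in \cite{MM}.) This map brings the next period back to the same table.

\subsection{Ideas behind the proof of Theorem \ref{t.upper}}

Three ideas are taken from \cite[Sections 6 and 7]{MM}. A Markov value lies in $L$ if its sequence can be closed up into periodic sequences at small cost. A continuation lying between two admissible continuations is harmless for the positions that precede it. Finally, if no closing is possible, one half of the sequence branches rarely.

In \cite{MM}, as in \cite{MMPV} and \cite{EJM}, the closing passes through an auxiliary transitive subshift. The spectrum is cut into intervals, and for each interval such a subshift has to be found and analysed.

We close up by \emph{reflection}: a left-infinite word $P$ is continued as $PwP^T$, with $w$ a palindrome. By symmetry, only the few letters inside $w$ need checking. If $A$ is the largest letter of the sequence and $k=A-1$, then the palindromes
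$$e\,k\,k\,e\qquad\text{and}\qquad (e-1)\,1\,k\,k\,1\,(e-1)$$
control every branching, in every part of the spectrum. The principle that palindromic symmetry tends to put Markov values in $L$ underlies Flahive's semi-symmetric words \cite{F}, and it also appears in \cite{EJM}.

\subsection{Organization of the article}

Section \ref{s.prelim} collects the quoted results. Sections \ref{s.unique}--\ref{s.lower} prove Theorem \ref{t.lower}. Sections \ref{s.key} and \ref{s.upper}, which are independent of those three, prove Theorem \ref{t.upper}.

\section{Preliminaries}\label{s.prelim}

For a finite word $u$, let $q(u)$ be the denominator of $[0;u]$, with $q(u)=1$ if $u$ is empty. It does not decrease when a letter is increased or inserted. The numbers $[0;u,\dots]$ lie in an interval $I(u)$ of length at most $q(u)^{-2}$. We also use the standard estimate
\begin{equation}\label{e.cont}
|\lambda_i(a)-\lambda_i(b)|\le\varepsilon_N:=2^{2-N}\quad\text{if } a_n=b_n \text{ for } |n-i|\le N.
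\end{equation}

Let $E_A=\{[0;b_1,b_2,\dots]:1\le b_n\le A\}$. We quote the following facts.

\begin{itemize}
\item[(F1)] Every element of $M$ equals $m(a)=\lambda_0(a)$ for some $a$. The set $L$ is the closure of the set of Markov values of periodic sequences \cite[Chapters 1 and 3]{CF}.
\item[(F2)] $[\sqrt{21},\infty)\subset L$ (Freiman and Schecker; see \cite{Sch} and \cite{CF}).
\item[(F3)] $HD(E_2)=0.5312805\dots$ \cite{JP}, while $HD(E_3)<0.7057$ and $HD(E_4)<0.789$ \cite{He}.
\item[(F4)] $HD(X+E_A)\le HD(X)+HD(E_A)$ for all $X\subset\mathbb R$. Indeed, $HD(X\times Y)$ is at most $HD(X)$ plus the upper box dimension of $Y$ \cite[Chapter 7]{Fa}, and the box dimension of $E_A$ equals $HD(E_A)$ \cite[Chapter 4]{PT}.
\end{itemize}

\section{Local uniqueness}\label{s.unique}

Let $p=\overline{33^*22212}$ and $D=575^2+4$. Then $\lambda_0(p)$ equals
$$j:=3+\alpha+\beta=3.7096998596\dots,$$
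where
\begin{align*}
\alpha&=[0;\overline{2,2,2,1,2,3,3}]=(\sqrt D-447)/310=0.4129144459\dots,\\
\beta&=[0;\overline{3,2,1,2,2,2,3}]=(\sqrt D-483)/310=0.2967854137\dots.
\end{align*}
The right and left \emph{deviations} of a sequence $a$ at the position $i$ are
$$\xi_i=[0;a_{i+1},a_{i+2},\dots]-\alpha,\qquad \eta_i=[0;a_{i-1},a_{i-2},\dots]-\beta.$$
Thus
\begin{equation}\label{e.sum}
\lambda_i(a)=j+\xi_i+\eta_i\quad\text{whenever } a_i=3.
\end{equation}

Call $a$ \emph{tame} if its letters are at most $3$ and it contains none of $13$, $31$, $232$. Every sequence with $m(a)<3.71$ is tame. Indeed, its letters are at most $3$; then $13$ or $31$ would give a value $\lambda_i>3+\frac12+\frac14$, and $232$ would give $\lambda_i>3+2\cdot[0;2,1,4]>3.71$.

A \emph{tail} of $a$ is a number $[a_n;a_{n+1},\dots]$ or $[a_n;a_{n-1},\dots]$.

\begin{lemma}\label{l.tails}
According to its first letters, a tail of a tame sequence lies in the following interval:
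$$\begin{array}{c|c|c|c|c}
1&23&21\text{ or }22&3&33\\\hline
(1.366,1.733)&(2.302,2.304)&(2.36,2.733)&(3,3.5)&(3.29,3.31)
\end{array}$$
\end{lemma}

\begin{proof}
Among all tails of tame sequences, let $\mu$ be the infimum, and let $\nu$ be the supremum of those starting with $1$ or $2$. As $13$ and $31$ do not occur, $\mu\ge1+1/\nu$. Also $\nu\le2+1/\mu$. Hence $\nu\le1+\sqrt3$ and $\mu\ge(1+\sqrt3)/2$, which gives the first and third intervals.

A letter $3$ is followed by a tail $t\in(9/4,4)$. This gives the last two intervals. The second follows from the last, because $23$ is followed by $3$.
\end{proof}

In particular, in a tame sequence,
\begin{equation}\label{e.low}
\lambda_i(a)<3.7\quad\text{if } a_i\le2,\ \text{ or }\ a_{i-1}a_ia_{i+1}=333,\ \text{ or }\ a_{i-2}\dots a_{i+2}=12332.
\end{equation}
The respective bounds are $2+2/1.366$, $3+2/3$ and $3+[0;2,2]+[0;3,3]$. It follows that $m(p)=j$.

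\begin{lemma}\label{l.table}
Suppose that $m(a)<j+10^{-10}$ and $a=\dots33^*2\dots$. Then $a_1a_2\dots$ starts with a word in the first column of Table \ref{tab}, and $10^6\xi_0$ lies in the range on that row. Likewise, $a_{-1}a_{-2}\dots$ starts with a word in the second column, and $-10^6\eta_0$ lies in the range on that row.
\end{lemma}

\begin{table}[ht]
$$\begin{array}{l|l|c|c}
a_1a_2\dots&a_{-1}a_{-2}\dots&\text{continued fraction}&10^6\xi_0\ \text{ or }\ {-10^6\eta_0}\\\hline
21&&t/(2t+1)&(-\infty,-24000)\\
&33&t/(3t+1)&(-7600,-3200)\\
223&&(2t+1)/(5t+2)&(-2200,-2000)\\
&32121&(8t+3)/(27t+10)&(-310,-160)\\
222121,\ 222122&&(19t+7)/(46t+17)&(-150,-23)\\
&3212221,\ 3212222&(46t+19)/(155t+64)&(-13,-2)\\\hline
\mathbf{222123}&&(19t+7)/(46t+17)&(-1,1)\\
&\mathbf{3212223}&(46t+19)/(155t+64)&(-1,1)\\\hline
&321221&(19t+8)/(64t+27)&(23.7,47)\\
&32123&(8t+3)/(27t+10)&(110,120)\\
22211&&(7t+5)/(17t+12)&(260,530)\\
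&32111&(5t+3)/(17t+10)&(890,1180)\\
22222,\ 22223&&(12t+5)/(29t+12)&(1190,1320)\\\hline
\mathbf{22221}&&(12t+5)/(29t+12)&(1430,1550)\\
&\mathbf{32112}&(5t+3)/(17t+10)&(1470,1630)\\\hline
2223&&(5t+2)/(12t+5)&(1800,1900)\\
&322,\ 323&(2t+1)/(7t+3)&(3500,5700)\\
221&&(2t+1)/(5t+2)&(5800,10000)\\
23&&t/(2t+1)&(15000,\infty)
\end{array}$$
\caption{The deviations in increasing order. Here $t$ is the tail starting at the last letter of the word. Only the two bold pairs overlap.}\label{tab}
\end{table}

\begin{proof}
The sequence $a$ is tame. Each fraction in the table is monotone in $t$, so its range is obtained by substituting the endpoints given by Lemma \ref{l.tails}. When the word ends in $23$, the tail $t$ starts with $33$, and we use the interval $(3.29,3.31)$.

The words $222123$ and $3212223$ are those of $p$. The other words list the ways in which a tame sequence can first depart from them, with $2222$ and $3211$ extended by one more letter. The only one omitted is $a_{-1}\dots a_{-6}=321223$.

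In that case $a_{-7}\dots a_{-3}=33221$. The row $221$ gives $\xi_{-6}>0.0058$, while $\eta_{-6}>[0;3,2.302]-\beta>-0.0057$. So $\lambda_{-6}(a)>j+10^{-4}$, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{c.unique}
If $j<m(a)=\lambda_0(a)<j+10^{-10}$, then, up to transposition, $a_n=p_n$ for $|n|\le7$.
\end{corollary}

\begin{proof}
By tameness and \eqref{e.low}, we may assume that $a=\dots33^*2\dots$. By \eqref{e.sum}, the numbers $10^6\xi_0$ and $-10^6\eta_0$ differ by less than $10^{-4}$. So $a$ corresponds to one of the two bold pairs in Table \ref{tab}. The first pair gives the conclusion, since $222123$ is followed by $3$.

For the second pair, put $z=[a_6;a_7,\dots]$ and $z'=[a_{-6};a_{-7},\dots]$. Then $\lambda_0(a)=[3;2,2,2,2,1,z]+[0;3,2,1,1,2,z']$, that is,
$$\frac1{41(41z+29)}+\frac1{44(44z'+17)}=3+\frac{17}{41}+\frac{13}{44}-\lambda_0(a)=0.000388832\dots.$$
Solving for $z$, we find
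$$z=0.8226\ldots+\frac{2.0323\ldots}{z'-0.9420\ldots}.$$
Since $z'$ comes after a letter $2$, Lemma \ref{l.tails} leaves four possibilities:
$$\begin{array}{c|c|c|c|c}
z'\text{ starts with}&1&23&21\text{ or }22&33\\\hline
z\text{ lies in}&(3.3,\infty)&(2.31,2.32)&(1.9,2.3)&(1.68,1.69)
\end{array}$$
But $z$ comes after a letter $1$, so it starts with $1$ or $2$, and Lemma \ref{l.tails} excludes the first three. In the fourth, $z=[1;1,t]$ with $2.1<t<2.3$, which the same lemma excludes.
\end{proof}

\section{Replication}\label{s.repl}

The maps
$$x\mapsto[0;2,2,2,1,2,3,3+x]=\frac{64x+211}{155x+511},\qquad y\mapsto[0;3,2,1,2,2,2,3+y]=\frac{46y+157}{155y+529}$$
have determinant $-1$, and they fix $\alpha$ and $\beta$ respectively. Moreover,
$$155\alpha+511=155\beta+529=:\theta=575.001\dots.$$
So both maps act on deviations by $h(s)=-s/(\theta(\theta+155s))$. In other words,
\begin{equation}\label{e.h}
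\xi_i=h(\xi_{i+7})\quad\text{and}\quad\eta_{i+7}=h(\eta_i)\qquad\text{if } a_i\dots a_{i+7}=32221233.
\end{equation}
We have $h(0)=0$ and $h'(s)=-(\theta+155s)^{-2}$, so that
\begin{equation}\label{e.h'}
10^{-6}<-h'(s)<10^{-5}\quad\text{for } |s|<1.
\end{equation}
Set
$$\delta=h(-23.5\cdot10^{-6})=7.1\ldots\cdot10^{-11}.$$
The number $23.5$ is chosen to separate the two sides. The row $222122$ allows $\xi_0$ to be slightly above $-23.5\cdot10^{-6}$, whereas the row $321221$ keeps $\eta_0$ below $-23.7\cdot10^{-6}$.

\begin{lemma}\label{l.repl}
If $m(a)<j+\delta$ and $a_n=p_n$ for $|n|\le7$, then $a_n=p_n$ for all $n\le7$.
\end{lemma}

\begin{proof}
By \eqref{e.sum}, $\xi_i+\eta_i<\delta$ for $i=-7,0,7$. Table \ref{tab} gives $|\xi_0|,|\eta_0|<10^{-6}$. Hence $|\xi_{-7}|,|\eta_7|<10^{-11}$ by \eqref{e.h} and \eqref{e.h'}, and therefore
$$\xi_7<10^{-10}\quad\text{and}\quad\eta_{-7}<10^{-10}.$$
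Since $h$ is decreasing, $\xi_0=h(\xi_7)>-10^{-15}$. Using \eqref{e.h'} again, we get
$$h(\eta_{-7})=\eta_0<\delta+10^{-15}<h(-23.6\cdot10^{-6}).$$
Thus $-10^{-4}<-10^6\eta_{-7}<23.6$.

By tameness $a_{-8}=3$, so Lemma \ref{l.table} applies at the position $-7$. The only word in the second column compatible with these bounds is $3212223$. So $a_n=p_n$ for $|n+7|\le7$. We shift by $7$ and repeat.
\end{proof}

\section{Lower bound on the dimension near $3.7$}\label{s.lower}

\begin{proposition}\label{p.gap}
$L\cap(j,j+\delta)=\emptyset$.
\end{proposition}

\begin{proof}
Otherwise, (F1) provides a periodic sequence $a$ with $m(a)=\lambda_0(a)\in(j,j+\delta)$. By Corollary \ref{c.unique} and Lemma \ref{l.repl}, $a$ or its transpose agrees with $p$ on a half-line. Being periodic, it equals $p$. But $m(p)=j$.
\end{proof}

\begin{proposition}\label{p.cantor}
$M\cap(j,j+\delta)$ contains the image of $E_2$ under a M\"obius transformation.
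\end{proposition}

\begin{proof}
For $\omega\in\{1,2\}^{\mathbb N}$, consider the tame sequence
$$a=\overline{3322212}\;33^*22212\;212121\,\omega.$$
Here $\xi_0=\frac{19t+7}{46t+17}-\alpha$, where $t=[2;1,2,1,2,1,\omega]\in(2.73,2.733)$. Substitution gives
$$-23.5\cdot10^{-6}<\xi_0<0,$$
so that $0<h(\xi_0)<\delta$.

For $n\ge0$ we have $\eta_{-7n}=0$, and so $\lambda_{-7n}(a)=j+h^n(\xi_0)$ by \eqref{e.h}. By \eqref{e.h'}, the largest of these values occurs for $n=1$. All other positions are covered by \eqref{e.low}. Hence $m(a)=j+h(\xi_0)$, which is a non-constant M\"obius function of $[0;\omega]$.
\end{proof}

Since $(j,j+\delta)\subset(3.7,3.71)$, these two propositions and (F3) give
$$HD((M\setminus L)\cap(3.7,3.71))\ge HD(E_2)>0.53128.$$
This proves Theorem \ref{t.lower}.

\section{Key lemmas towards Theorem \ref{t.upper}}\label{s.key}

We say that a left-infinite word $P$ \emph{reflects at level $\tau$} if $m(PwP^T)\le\tau$ for some finite palindrome $w$.

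\begin{lemma}\label{l.close}
Let $m=m(a)=\lambda_0(a)\in M\setminus L$. For all large $N$, at least one of the words $\dots a_{N-1}a_N$ and $\dots a_{-N+1}a_{-N}$ does not reflect at level $m+2\varepsilon_N$.
\end{lemma}

\begin{proof}
Suppose that both reflect, through palindromes $w$ and $w'$. Put $W=a_{-N}\dots a_N$, and let $c$ be the periodic sequence with period $WwW^Tw'$.

Any $2N+1$ consecutive letters of $c$ lie in a block $WwW^T$ or $W^Tw'W$. Each of these blocks occurs in one of the two reflected sequences. So \eqref{e.cont} gives $m(c)\le m+3\varepsilon_N$. As $c$ contains $W$, we also have $m(c)\ge m-\varepsilon_N$. Since $m(c)\in L$ and $L$ is closed, this is impossible for large $N$.
\end{proof}

We now describe the continuations of a word that does not reflect. Assume that
\begin{equation}\label{e.hyp}
A\in\{2,3,4\},\qquad A+\frac2{A+1}\le\tau<4.7,\qquad P\text{ does not reflect at level }\tau.
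\end{equation}
Call $b\in\{1,\dots,A\}^{\mathbb N}$ \emph{admissible} if $m(Pb)\le\tau$. A finite word $u$, possibly empty, is a \emph{fork} if two admissible sequences start with $u$ and differ in the next letter.

\begin{lemma}\label{l.fork}
Assume \eqref{e.hyp}. For each fork $u$ there is $e=e(u)\in\{2,\dots,A\}$ such that every admissible sequence starting with $u$ starts with
$$u\,e\qquad\text{or}\qquad u\,(e-1)\,1,$$
followed in both cases by a letter $\ge A-1$.
\end{lemma}

\begin{proof}
Put $R=Pu$ and $k=A-1$. For an irrational $z>1$, let $Rz$ denote $R$ followed by the partial quotients of $z$. Let $e-1$ be the least letter that follows $u$ in an admissible sequence. Take any $x$ and $y$ such that $ux$ and $uy$ are admissible, with $x$ starting with $e-1$ and $y$ starting with a larger letter. Then $x<e<y$.

Consider
$$z_-=[e-1;1,k,k,1,e-1,R^T]<e<z_+=[e;k,k,e,R^T].$$
Both sequences $Rz_\pm$ have the form $PwP^T$ with $w$ a palindrome. We claim that neither $z_-$ nor $z_+$ lies in $[x,y]$. If one of them, say $z$, did, we could bound all the values $\lambda_i(Rz)$ as follows.
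\begin{itemize}
\item At a position of $R$, or at the first letter of $z$, the value $\lambda_i(Rz)$ is a monotone function of $z>1$. So it is at most $\max\{m(Rx),m(Ry)\}\le\tau$.
\item At the first of the two central letters $k$, the value is $(k+\rho)+1/(k+\rho)$, where $\rho\in(0,1)$ is the continued fraction read to its left. This is less than $A+1/A\le\tau$.
\item At the second letter of $z_-$, the value is less than $2+[0;k,k,1]\le8/3\le\tau$.
\end{itemize}
The remaining positions are mirror images of these. So $P$ would reflect at level $\tau$, and the claim follows.

Therefore $z_-<x<e<y<z_+$. This means that $x=[e-1;1,x']$ and $y=[e;y']$ with $x',y'>k$.
\end{proof}

\section{Upper bound on $HD(M\setminus L)$}\label{s.upper}

\subsection{Dimension of the set of admissible continuations}

Put $d_2=0.4$, $d_3=0.281$ and $d_4=0.1975$.

\begin{proposition}\label{p.thin}
Under \eqref{e.hyp}, the set $K=\{[0;b]:b\text{ is admissible}\}$ satisfies $HD(K)\le d_A$.
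\end{proposition}

\begin{proof}
We may assume that there is a fork. Ordered by extension, the forks form a rooted tree, because the longest common prefix of two forks is a fork. For a fork $u$ with $e=e(u)$, put
$$Q(u)=q(u\,e)=q(u\,(e-1)\,1),\qquad s=q(u)/Q(u)\in[1/5,1/2].$$
Note that $q(u\,(e-1))=(1-s)Q(u)$.

By Lemma \ref{l.fork}, every child $u'$ of $u$ starts with $w=u\,e$ or with $w=u\,(e-1)\,1$, and there is at most one child of each kind. Put $\sigma=s$ for the first kind and $\sigma=1-s$ for the second. The letter following $w$ is $A-1$ or $A$, so there are two cases.
\begin{itemize}
\item If $u'=w$, then $e(u')=A$ and $Q(u')=q(wA)=(A+\sigma)Q(u)$.
\item If $u'\ne w$, we have the larger bound $Q(u')\ge q(w\,(A-1)\,2)=(2A-1+2\sigma)Q(u)$.
\end{itemize}
When $A=4$, a child of the second kind falls under the second case, since the word $14$ would give a value $\lambda_i>4+\frac12+\frac15>\tau$.

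With $d=d_A$, the sum of $(Q(u')/Q(u))^{-2d}$ over the children of $u$ is therefore at most
$$\begin{cases}(A+s)^{-2d}+(A+1-s)^{-2d}&\text{if } A=2,3,\\ (4+s)^{-2d}+(9-2s)^{-2d}&\text{if } A=4.\end{cases}$$
These functions of $s$ are convex on $[0,1]$. Their values at the endpoints are
$$2^{-0.8}+3^{-0.8},\quad 3^{-0.562}+4^{-0.562},\quad 4^{-0.395}+9^{-0.395},\quad 5^{-0.395}+7^{-0.395},$$
and all four are less than $0.999$. By induction, $\sum Q(u)^{-2d}\le1$, where $u$ runs over the forks of any one generation.

Since $|I(u)|\le25\,Q(u)^{-2}$, the intervals $I(u)$ of the $n$th generation satisfy $\sum|I(u)|^d\le25^d$, and their lengths tend to $0$ uniformly as $n\to\infty$. They cover all the points $[0;b]\in K$ such that $b$ has infinitely many forks among its prefixes. Any other admissible $b$ is determined by a finite prefix, so there are only countably many of them. Hence $HD(K)\le d$.
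\end{proof}

\subsection{End of the proof of Theorem \ref{t.upper}}

Let $Z_A$ be the set of sequences $a$ with largest letter $A$ such that $m(a)=\lambda_0(a)\notin L$. By (F2), every element of $M\setminus L$ is less than $\sqrt{21}<4.7$. Also $m(\overline1)\in L$. So (F1) gives
$$M\setminus L=\lambda_0(Z_2)\cup\lambda_0(Z_3)\cup\lambda_0(Z_4).$$

Fix $a\in Z_A$ and let $m=m(a)$. Evaluating $\lambda_i(a)$ at a letter $A$ shows that $m>A+2/(A+1)$. By Lemma \ref{l.close}, we can choose $N$ so that \eqref{e.hyp} holds for $\tau=m+2\varepsilon_N$ and one of the two words in that lemma. Transposition preserves $Z_A$ and $\lambda_0$, so we may assume that this word is $P=\dots a_{N-1}a_N$. Let $K$ be the corresponding set in Proposition \ref{p.thin}, and let
$$U=\{c\in Z_A:c_n=a_n\text{ for }|n|\le N\}.$$

Take $c\in U$. Then $m(c)=\lambda_0(c)\le m+\varepsilon_N$. Using \eqref{e.cont}, compare the sequence $Pc_{N+1}c_{N+2}\dots$ with $a$ at the positions $i\le0$, and with $c$ at the positions $i\ge0$. This shows that its Markov value is at most $\tau$. Thus $[0;c_{N+1},c_{N+2},\dots]\in K$, and so
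$$\lambda_0(U)\subset g(K)+E_A,\qquad\text{where } g(x)=[a_0;a_1,\dots,a_N+x].$$
By Proposition \ref{p.thin} and (F4), $HD(\lambda_0(U))\le d_A+HD(E_A)$.

The sets $U$ obtained in this way cover $Z_A$. Each is determined by a finite word, so there are countably many. By (F3), we conclude that
$$HD(M\setminus L)\le\max\{0.4+0.532,\ 0.281+0.7057,\ 0.1975+0.789\}=0.9867.$$
This proves Theorem \ref{t.upper}.

\end{document}
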